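# A short proof of modified scattering for the three-dimensional Maxwell–Dirac system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Herr–Ifrim–Spitz theorem on global existence and modified scattering for the massive Maxwell–Dirac system, under exactly their hypotheses. The main tools are one product inequality, a maximum principle, and the harmonic oscillator equation along rays. No wave packets, frequency decompositions or spinor projections are needed. The proof also removes a small loss from the pointwise bound for the spinor.

## 1. The theorem

Use the metric $g=\operatorname{diag}(-1,1,1,1)$ and let $\Box=\partial_t^2-\Delta$. The Dirac matrices satisfy $\gamma^\alpha\gamma^\beta+\gamma^\beta\gamma^\alpha=-2g^{\alpha\beta}$, and $\gamma^0$, $\gamma^0\gamma^j$ are Hermitian. Put $\mathcal D=1-i\gamma^\mu\partial_\mu$ and $J^\mu[\phi]=\phi^\dagger\gamma^0\gamma^\mu\phi$. For $\psi$ valued in $\mathbb C^4$ and $A$ real, the Maxwell–Dirac system in Lorenz gauge is

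$$\mathcal D\psi=\gamma^\mu A_\mu\psi,\qquad \Box A^\mu=-J^\mu[\psi],\qquad (\psi,A,\partial_tA)|_{t=0}=(\psi_0,a,\dot a).\tag{1}$$

Write $r=|x|$ and $w=(1+t^2+r^2)^{1/2}$. We use $\nabla$ for spatial derivatives, $\partial$ for space-time derivatives, and $\Omega$ for any of the Lorentz fields

$$L_j=t\partial_j+x_j\partial_t,\qquad R_{jk}=x_j\partial_k-x_k\partial_j .$$

A product $Z$ of $j$ fields $\Omega$ and $k$ derivatives $\partial$ has *weight* $3j+k$. Inside the cone $r<t$ set

$$\tau=\sqrt{t^2-r^2},\qquad v=x/t,\qquad \lambda=t/\tau=(1-|v|^2)^{-1/2}.$$

Let $\Delta_H=\sum_j L_j^2-\sum_{j<k}R_{jk}^2$. On functions of $v$ this is the hyperbolic Laplacian in the Klein model on the unit ball $\mathbb B$.

**Theorem.** *Let $\nu>0$ and $\sigma=\min\{\frac1{15},\frac{\nu}{6+2\nu}\}$. Suppose that*

$$\begin{gathered}\sum_{3j+k\le9}\Big(\|r^j\nabla^{\le j+k}\psi_0\|_{L^2}+\|r^j\nabla^{j+k}a\|_{\dot H^{1/2}}+\|r^j\nabla^{j+k}\dot a\|_{\dot H^{-1/2}}\Big)\le\epsilon,\\ \|a\|_{\dot H^{1/2-\nu}}+\|\dot a\|_{\dot H^{-1/2-\nu}}\le\epsilon,\end{gathered}\tag{2}$$

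*with $\epsilon$ small enough depending on $\nu$.*

**(a)** *Problem (1) has a unique global solution with $(\psi,A,\partial_tA)\in C(\mathbb R;H^1\times\dot H^{1/2}\times\dot H^{-1/2})$. For every $Z$ of weight at most $9$,*

$$\|Z\psi(t)\|_{L^2}+\|ZA(t)\|_{\dot H^{1/2}}+\|Z\partial_tA(t)\|_{\dot H^{-1/2}}\lesssim\epsilon\langle t\rangle^{C\epsilon}.\tag{3}$$

*Moreover,*

$$|A|\lesssim\epsilon w^{-1},\qquad|\psi|\lesssim\epsilon w^{-3/2},\qquad\text{and}\quad|\psi|\lesssim\epsilon w^{-5/3}\ \text{ if } r\ge|t|.\tag{4}$$

**(b)** *There are $\rho^\pm_\infty,a_\infty\in C^{1/2}(\overline{\mathbb B})$, vanishing on $\partial\mathbb B$, such that for $r<t$ and $t\ge1$,*

$$A=\tau^{-1}a_\infty(v)+O\big(\epsilon t^{-1}\langle t-r\rangle^{-\sigma}\big),\tag{5}$$

$$\psi=\tau^{-3/2}e^{i\varphi(v)\log\tau}\sum_\pm e^{\pm i\tau}\rho_\infty^\pm(v)+O\big(\epsilon t^{-3/2-\sigma/2}\big),\qquad \varphi=\frac{x_\mu a^\mu_\infty}{\tau}.\tag{6}$$

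*Among functions in $C^{1/2}(\overline{\mathbb B})$ vanishing on $\partial\mathbb B$, the profile $a_\infty$ is the unique solution of*

$$(-1-\Delta_H)a^\mu_\infty=-J^\mu[\rho^+_\infty]-J^\mu[\rho^-_\infty].\tag{7}$$

This contains both main theorems of Herr, Ifrim and Spitz [10, Theorems 1.1 and 1.3]. The restriction $t\ge1$ is implicit there, since the leading terms are singular at the vertex of the cone.

### Previous work

Small global solutions were constructed by Georgiev [9], Flato–Simon–Taflin [8] and Psarelli [16], and modified wave operators in [8]. The best result under (2) is [10]. Cho and Lee [6] prove modified scattering by space-time resonances under stronger hypotheses. Borges [3] recently adapted the wave packet method of [10] to a Dirac–wave system. I know of no other proof under (2).

### What is new

The contribution is the proof, which replaces each of the main steps of [10].

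| Task | In [10] | Here |
|---|---|---|
| Energy estimates | Bootstrap in capped slabs, three cases, complex interpolation | One product inequality on $\mathbb R^4$ |
| Derivatives of $A$ | Frequency-localized Klainerman–Sobolev estimates | Taylor's formula |
| Decay near and outside the cone | Dyadic distance to the cone, spinor projections, local energy | One identity and a maximum principle |
| Sharp decay of $\psi$ | Testing with corrected wave packets | The ODE $U''+U=\text{error}$ |
| Oscillating part of the current | Approximate solutions, hyperbolic spectral cutoffs | The substitution $A-\frac14J$ |

Two observations make this possible. First, iterating on all of $\mathbb R^4$ removes every boundary, so interpolation is just integration by parts. Second, the classical ODE argument does not need sharp decay of $\Omega^2\psi$, which would cost a fourth Lorentz field. Any rate better than $t^{-1/2}$ suffices, and (2) gives almost $t^{-3/4}$.

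The conclusions also improve slightly. The bound for $\psi$ in [10] has an extra factor $(w/\langle t-r\rangle)^{C\epsilon}$, and its exterior gain requires $r-t\ge\langle t\rangle^{1/3}$. The gain in (6) is a power of $t$ rather than of $t-r$.

Several ideas are borrowed:

- The function spaces and the use of space-time interpolation come from [10, 11].
- Hyperboloids and the ODE along rays go back to Klainerman [13]; see [4, 5, 15] for coupled systems.
- Extra Klein–Gordon decay near the cone goes back to [14], and exterior ellipticity is used in $L^2$ form in [10].
- The substitution is a normal form in the spirit of [12, 17].
- Global iteration is a standard device; see for example [7].

We use only textbook facts: Sobolev, Hardy and interpolation inequalities, the linear wave and Dirac equations, and basic elliptic theory.

## 2. Preliminaries

Fix $0<\delta\le\sigma/8$, later chosen as $C\epsilon$, and put $\kappa=\frac1{12}-\delta\ge\sigma$. Implicit constants depend only on $\nu$, never on $\delta$ or $\epsilon$. Functions are defined on all of $\mathbb R^4$. We write pointwise arguments for $t\ge0$, since negative times are treated in the same way.

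Let $|u|_9=\sum|Zu|$, summed over all $Z$ of weight at most $9$. As $[\Omega,\partial]$ is a constant coefficient derivative, it suffices to consider $Z=\partial^k\Omega^j$. Define

$$\|A\|_X=\sup w|A|+\sup|(t^2-r^2)\Box A|+\sup_t\langle t\rangle^{-\delta}\big\||A|_9(t)\big\|_{L^3},$$

$$\|\psi\|_Y=\sup w^{3/2}|\psi|+\sup_t\langle t\rangle^{-\delta}\big\||\psi|_9(t)\big\|_{L^2}.$$

With $S=t\partial_t+x\cdot\nabla$, direct expansion gives

$$(t^2-r^2)\Box=S^2+2S-\Delta_H,\tag{8}$$

$$(t^2-r^2)\partial_\mu=-x_\mu S+x^\alpha(x_\mu\partial_\alpha-x_\alpha\partial_\mu),\tag{9}$$

$$r^2\Box=(t^2-r^2)\Delta+\sum_j(x_jL_j\partial_t-tL_j\partial_j).\tag{10}$$

Applying $1+i\gamma^\mu\partial_\mu$ to the Dirac equation gives

$$(\Box+1)\psi=-2iA^\mu\partial_\mu\psi+V\psi,\qquad V=i\gamma^\alpha\gamma^\beta\partial_\alpha A_\beta-A^\mu A_\mu.\tag{11}$$

**Lemma 1.** *Let $(p,q,s)$ be $(3,\infty,2)$ or $(2,6,\frac32)$. For compactly supported $f\in W^{9,p}(\mathbb R^4)$ and $h\in H^9(\mathbb R^4)$, with all norms on $\mathbb R^4$,*

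$$\big\||fh|_9\big\|_s\lesssim\|f\|_q\big\||h|_9\big\|_2+\big\||f|_9\big\|_p\|h\|_6 .$$

*Proof.* We may assume that $f,h$ are smooth and real. For $0\le m\le9$ set $\frac1{p_m}=\frac m{9p}+\frac{9-m}{9q}$. We claim that if $Z$ has weight at most $m$, then

$$\|Zf\|_{p_m}\lesssim\|f\|_q^{1-m/9}\big\||f|_9\big\|_p^{m/9}.\tag{12}$$

Each field $\Gamma\in\{\partial,\Omega\}$ is divergence free. For $2\le l<\infty$, integration by parts gives $\int|\Gamma u|^l\le(l-1)\int|u||\Gamma u|^{l-2}|\Gamma^2u|$. Hence

$$\|\Gamma u\|_l^2\lesssim\|u\|_{l_0}\|\Gamma^2u\|_{l_1}\qquad\text{if }\ \tfrac2l=\tfrac1{l_0}+\tfrac1{l_1}.$$

So the sequence $M_j=\max\|\Omega^jf\|_{p_{3j}}$, $0\le j\le3$, is log-convex up to constants: $M_j^2\lesssim M_{j-1}M_{j+1}$. This gives (12) for $Z=\Omega^j$ and $m=3j$.

For fixed $j$, the sequence $\max\|\partial^k\Omega^jf\|_{p_{3j+k}}$, $0\le k\le9-3j$, is log-convex in the same sense, and (12) holds at both of its ends. Thus (12) holds for $m=3j+k$. Larger $m$ follow by interpolating with $\|Zf\|_p\le\||f|_9\|_p$.

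By Leibniz' rule, $Z(fh)$ is a sum of terms $Z_1f\,Z_2h$ with weights at most $m$ and $9-m$. Apply (12) to $f$, and to $h$ with exponents $(2,6)$. Since $\frac1s=\frac1p+\frac16=\frac1q+\frac12$, Hölder's and Young's inequalities finish the proof. ∎

**Lemma 2.** *For $T\ge1$,*

$$\int_{-T}^T\big\||A\psi|_9\big\|_{L^2_x}dt\lesssim\frac{T^\delta}{\delta}\|A\|_X\|\psi\|_Y,\qquad\int_{-T}^T\big\||J[\psi]|_9\big\|_{L^{3/2}_x}dt\lesssim\frac{T^\delta}\delta\|\psi\|_Y^2.$$

*Proof.* Normalize both norms to $1$. For dyadic $R\ge1$, let $\chi_R=\chi(w/R)$ equal $1$ on the shell $R\le w\le2R$ and be supported where $w\approx R$. Then $|\chi_R|_9\lesssim1$, so on $\mathbb R^4$

$$\|\chi_RA\|_\infty\lesssim R^{-1},\quad\big\||\chi_RA|_9\big\|_3\lesssim R^{\frac13+\delta},\quad\|\chi_R\psi\|_6\lesssim R^{-\frac56},\quad\big\||\chi_R\psi|_9\big\|_2\lesssim R^{\frac12+\delta}.$$

By Lemma 1, on the shell $|A\psi|_9$ has $L^2$ norm $O(R^{-1/2+\delta})$ and $|J[\psi]|_9$ has $L^{3/2}$ norm $O(R^{-1/3+\delta})$. Apply Hölder's inequality in time, over an interval of length $O(\min(R,T))$. Both integrals are then bounded by a constant times

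$$\sum_RR^\delta\min(1,T/R)^{1/3}\lesssim\delta^{-1}T^\delta.\qquad∎$$

**Lemma 3.** *We have $|\partial A|+|\Omega A|+|SA|\lesssim w^{-1/2+\delta}\|A\|_X$ and $|\partial^2A|\lesssim\|A\|_X$.*

*Proof.* Let $\|A\|_X=1$. The embedding $W^{2,3}(\mathbb R^3)\subset L^\infty$ gives $|\partial^{\le3}A|+|\Omega^2A|\lesssim w^\delta$. By (8), also $|(S+1)^2A|\lesssim w^\delta$. Taylor's formula gives

$$|u'(0)|\le2h^{-1}\sup_{[0,h]}|u|+h\sup_{[0,h]}|u''|.$$

Apply this with $h=w^{-1/2}$ to $A$ along the flows of $\partial$ and $\Omega$, and to $u(s)=e^sA(e^st,e^sx)$. These flows change $w$ by a bounded factor in unit time, so the first claim follows. For the second, apply it to $\partial A$ with $h=w^{-1/4}$. ∎

## 3. The Dirac equation with a given potential

**Proposition 4.** *There is $c_0\in(0,1]$, independent of $\delta$, with the following property. If $A$ is real and $\|A\|_X\le c_0\delta$, then the solution $\psi=\psi[A]$ of $\mathcal D\psi=\gamma^\mu A_\mu\psi$, $\psi(0)=\psi_0$, satisfies $\|\psi\|_Y\lesssim\epsilon$. Moreover, estimates (13)–(20) below hold with $N$ replaced by $\epsilon$.*

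*Proof.* Write the equation as

$$\partial_t\psi=-\gamma^0\gamma^j\partial_j\psi-i\gamma^0\psi+i\gamma^0\gamma^\mu A_\mu\psi.$$

Its flow is unitary on $L^2$. Since $\|fh\|_2\lesssim\|f\|_3\|h\|_{H^1}$ on $\mathbb R^3$, multiplication by $A(t)$ is bounded on $H^9$. Hence $\psi\in C(\mathbb R;H^9)$.

Differentiate the equation and induct on the number of time derivatives, using the same inequality with all weights placed on $\psi$. This gives $\partial^{\le9}\psi\in C(\mathbb R;L^2)$ and, by (2),

$$\|\langle x\rangle^j\partial^{\le9-2j}\psi(0)\|_2\lesssim\epsilon\qquad(0\le j\le3).\tag{13}$$

In particular $\||\psi|_9(0)\|_2\lesssim\epsilon$. Define

$$N=\epsilon+\sup_{T\ge1}T^{-\delta}\int_{-T}^T\big\||\mathcal D\psi|_9\big\|_{L^2_x}dt .$$

In Steps 1–4 we assume $N<\infty$ and prove $\|\psi\|_Y\lesssim N$.

**Step 1. Energy.** For $\alpha\ne\beta$, the fields $x_\beta\partial_\alpha-x_\alpha\partial_\beta+\frac12\gamma_\alpha\gamma_\beta$ commute with $\mathcal D$ (as in [2]). They differ from the fields $\Omega$ by constant matrices, so using them changes $|\cdot|_9$ only by a bounded factor. The $L^2$ energy inequality therefore gives

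$$\big\||\psi|_9(t)\big\|_2\lesssim N\langle t\rangle^\delta .$$

Every spinor field satisfies $|\partial_\mu J^\mu[\phi]|\le2|\phi||\mathcal D\phi|$ and $|(J^1,J^2,J^3)|\le J^0=|\phi|^2$. Let $h(x)=\sqrt{\tau^2+|x|^2}$ and $T\ge1$. Apply the divergence theorem to the commuted fields on $0\le t\le\min(h,T)$. Since $1-|\nabla h|\ge\tau^2/(2h^2)$, we obtain

$$\int_{h\le T}\frac{\tau^2}{h^2}\,|Z\psi(h(x),x)|^2dx\lesssim N^2T^{2\delta}.$$

We use this only for $Z=\Omega^{\le3}$ and $Z=\Omega^{\le2}\partial^{\le3}$, for which $Z\psi$ is $C^1$.

**Step 2. Rough decay inside the cone.** We claim that

$$|\partial^{\le3}\psi|+|\Omega\psi|+t^{-3/4}|\Omega^2\psi|\lesssim N\lambda t^{-3/2+\delta}\qquad(r<t,\ t\ge1).\tag{14}$$

Fix such a point $(t,x)$, call the right side $M$, and let $h$ describe the hyperboloid through the point. For a function $\phi$ put

$$\tilde\phi(y)=\phi\big(h(x+ty),\,x+ty\big),\qquad|y|\le\tfrac12 .$$

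On this ball $h/t=(1+2v\cdot y+|y|^2)^{1/2}\in[\frac12,\frac32]$, and $\partial_{y_j}\tilde\phi=(t/h)\widetilde{L_j\phi}$. Therefore $\|\tilde\phi\|_{H^k}\lesssim\|\widetilde{\Omega^{\le k}\phi}\|_{L^2}$. Step 1 with $T=2t$ gives $\|\widetilde{Z\psi}\|_{L^2}\lesssim M$. The embedding $H^2\subset L^\infty$ now bounds the first two terms in (14).

For $\phi=\Omega^2\psi$ we have $\|\tilde\phi\|_{H^1}\lesssim M$. Also $\|\tilde\phi\|_{H^3}\lesssim t^3M$, because $|\Omega^{\le3}\phi|\lesssim t^3|\partial^{\le3}\phi|$. Hence

$$\|\tilde\phi\|_\infty\lesssim\|\tilde\phi\|_{H^1}^{3/4}\|\tilde\phi\|_{H^3}^{1/4}\lesssim t^{3/4}M.$$

**Step 3. Fast decay near and outside the cone.** Fix $t\ge0$, and put $E=N\langle t\rangle^\delta$ and $\Phi=(\psi,\partial\psi)$. Sobolev's inequality gives $|\Phi|\lesssim E$, which suffices wherever $w\lesssim1$.

Let $\phi$ be one of the functions $\Omega^{\le1}\partial^{\le2}\psi$. Then $\Omega^{\le1}\phi$ and $\partial^{\le3}\phi$ are $O(E)$ in $H^1(\mathbb R^3)$. For $r\ge1$, the trace inequality $r\|u(r\,\cdot)\|_{L^2(\mathbb S^2)}\lesssim\|u\|_{H^1}$ gives

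$$\|\phi(r\,\cdot)\|_{H^1(\mathbb S^2)}\lesssim Er^{-1},\qquad\|\phi(r\,\cdot)\|_{H^3(\mathbb S^2)}\lesssim Er^2.$$

Interpolating to $H^{7/6}(\mathbb S^2)\subset L^\infty$ yields $|\phi|\lesssim Er^{-3/4}$.

By (11) and Lemma 3, $|(\Box+1)\Phi|\lesssim c_0|\Phi|+w^{-1}|\partial\Phi|$. Put $m=1-t^2/r^2$. For small $c_0$, identity (10) now gives

$$|\Phi-m\Delta\Phi|\le\tfrac12|\Phi|+CEr^{-7/4}\qquad\text{for } r\ge\max(1,t/2).\tag{15}$$

Consider the region $r\ge\max(1,t)$, where $0\le m\le1$. The function $f=r^{7/4}\Phi$ satisfies $|f|\lesssim Er$ and $\Delta f=r^{7/4}\Delta\Phi+O(E)$. Thus

$$|f-m\Delta f|\le\tfrac12|f|+CE.$$

For $\eta>0$, the function $|f|-\eta r^2$ attains its maximum over this region. At a maximum point $|f|\lesssim E+\eta$, by the following cases.

- If $r=1$ or $f=0$, this is clear.
- If $r=t$, it follows from $m=0$.
- Otherwise $\operatorname{Re}\langle\Delta f,f/|f|\rangle\le\Delta|f|\le6\eta$, so $|f|\le\frac12|f|+CE+6\eta$.

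Letting $\eta\to0$ gives $|f|\lesssim E$ throughout the region. Therefore

$$|\Phi|\lesssim Nw^{-7/4+\delta}\le Nw^{-5/3}\qquad(r\ge t).\tag{16}$$

If $\max(1,t/2)\le r<t$, then $|m|\le4\lambda^{-2}$. So (14) and (15) give $|\Phi|\lesssim Nt^{-3/2+\delta}(\lambda^{-1}+t^{-1/4})$. It follows that

$$|\Phi|\lesssim Nw^{-3/2-\kappa}\qquad(r<t\le3\lambda^{12}),\tag{17}$$

since the remaining points of this set have $w\lesssim1$.

**Step 4. The ODE.** It remains to treat the region $\mathcal I=\{r<t,\ t\ge\lambda^{12}\}$. Primes denote $\partial_\tau=\tau^{-1}S$ at fixed $v$. Define a real phase $\theta$ and a rescaled spinor $U$ by

$$\theta'=\tau^{-1}x_\mu A^\mu,\qquad\theta|_{\tau=1}=0,\qquad U=t^{3/2}e^{-i\theta}\psi .$$

We have $|\theta'|\lesssim\tau^{-1}$. Lemma 3 and (9) give

$$|\theta''|+|V|\lesssim\tau^{-2}t^{1/2+\delta},\qquad A^\mu\partial_\mu\psi=-\theta'\psi'+O(\tau^{-2}|\Omega\psi|).$$

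By (8), $\Box\psi=\psi''+3\tau^{-1}\psi'-\tau^{-2}\Delta_H\psi$. So (11) becomes

$$\psi''+(3\tau^{-1}-2i\theta')\psi'+\psi=O\big(\tau^{-2}(|\Omega^{\le2}\psi|+t^{1/2+\delta}|\psi|)\big).$$

The factor $t^{3/2}e^{-i\theta}$ removes the first-order term, and its second derivative is $t^{3/2}O(\tau^{-2}t^{1/2+\delta})$. Using (14), we find in $\mathcal I$ that

$$|U''+U|\lesssim t^{3/2}\tau^{-2}\cdot N\lambda t^{-3/4+\delta}=N\lambda^2t^{-1/4+\delta}\tau^{-1}\le Nt^{-\kappa}\tau^{-1}.$$

The derivative of $\frac12e^{\mp i\tau}(U\mp iU')$ has modulus $\frac12|U''+U|$, and $d\tau/\tau=dt/t$ along a ray. These two functions therefore converge, locally uniformly in $v$, to continuous limits $c_\pm(v)$. In $\mathcal I$,

$$U=\sum_\pm c_\pm e^{\pm i\tau}+O(Nt^{-\kappa}),\qquad U'=\sum_\pm\pm ic_\pm e^{\pm i\tau}+O(Nt^{-\kappa}).\tag{18}$$

Any function $P(\tau)=\sum_\pm c_\pm e^{\pm i\tau}$ satisfies

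$$2c_\pm e^{\pm i\tau}=P(\tau)\mp iP(\tau+\pi/2).\tag{19}$$

Take $\tau=\lambda^{11}$. Both points in (19) then have $\lambda^{12}\le t\le3\lambda^{12}$, so (17) and (18) give

$$|c_\pm|\lesssim N\lambda^{-12\kappa}.\tag{20}$$

Hence $|U|\lesssim N$ in $\mathcal I$. With Step 1, (16) and (17), this proves $\|\psi\|_Y\lesssim N$.

**Step 5. Closing the estimate.** If $A$ has compact support in $\mathbb R^4$, then $N<\infty$. Lemma 2 gives

$$N\lesssim\epsilon+\delta^{-1}\|A\|_X\|\psi\|_Y\lesssim\epsilon+c_0N,$$

so $N\lesssim\epsilon$ when $c_0$ is small.

In general let $A_n=\chi(w/n)A$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. By (8) and Lemma 3, $\|A_n\|_X\lesssim\|A\|_X$. After decreasing $c_0$, we get $\|\psi[A_n]\|_Y\lesssim\epsilon$.

Since $A_n\to A$ uniformly, $\psi[A_n]\to\psi$ in $L^2$, locally uniformly in time. Weak compactness gives $\|\psi\|_Y\lesssim\epsilon$. Lemma 2 then gives $N\lesssim\epsilon$, so Steps 1–4 apply to $\psi$ itself. ∎

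## 4. The wave equation and global existence

Let $\Box^{-1}$ be the solution operator with zero data at $t=0$. It preserves positivity. The following bounds are classical; compare [1].

**Lemma 5.** *For $t>0$ the following hold.*

1. *If $\Box u=0$ and $\langle x\rangle^{1+\sigma}|u(0)|+\langle x\rangle^{2+\sigma}|\partial u(0)|\le1$, then $|u|\lesssim w^{-1}\langle t-r\rangle^{-\sigma}$.*
2. *For $c\in\{0,1\}$, $\ \Box^{-1}(c+t+r)^{-3-\sigma}\lesssim(c+t+r)^{-1}(c+|t-r|)^{-\sigma}$.*
3. *$\Box^{-1}(\mathbf 1_{r<t}\,t^{-3})\lesssim\mathbf 1_{r<t}\,t^{-1}$.*

*Proof.* Since $1-z^\sigma\le1-z$ for $0\le z\le1$,

$$I_c:=\int_{|t-r|}^{t+r}(c+p)^{-1-\sigma}dp\lesssim\frac{\min(t,r)}{(c+t+r)(c+|t-r|)^\sigma}.$$

In (1), Kirchhoff's formula bounds $|u|$ by $Cw$ times the mean of $(1+|y|)^{-2-\sigma}$ over $|y-x|=t$. This mean is at most $\min\{1,I_1/(2rt)\}$, which proves the claim.

For radial $F$,

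$$\Box^{-1}F=\frac1{4r}\int_{|t-r|}^{t+r}\int_{-p}^{t-r}\frac{p-q}2\,F\Big(\frac{p+q}2,\frac{p-q}2\Big)dq\,dp .$$

In (2) this is at most $I_c/(2r)$. In (3) only $0<q<t-r$ contributes, which gives at most $C\frac{(t-r)_+}r\int_{|t-r|}^{t+r}p^{-2}dp\lesssim\mathbf 1_{r<t}\,t^{-1}$. ∎

For $A$ as in Proposition 4, let $\mathcal TA$ be the solution $B$ of $\Box B=-J[\psi[A]]$ with data $(a,\dot a)$.

**Proposition 6.** *There is $C_1\ge1$, independent of $\delta$, such that if $\delta\ge\epsilon$ and $\|A\|_X\le c_0\delta$, then $B=\mathcal TA$ satisfies $\|B\|_X\le C_1\epsilon$. For $Z$ of weight at most $9$,*

$$\|ZB(t)\|_{\dot H^{1/2}}+\|\partial ZB(t)\|_{\dot H^{-1/2}}\lesssim\epsilon\langle t\rangle^\delta.\tag{21}$$

*Proof.* Write $J=J[\psi[A]]$ and $b=(\nabla a,\dot a)$. Let $P_j$ denote any monomial of degree $j$ in $x$.

*The data.* Multiplication by $P_j/r^j$ is bounded on $L^2$ and, by Hardy's inequality, on $\dot H^1$. By interpolation and duality it is bounded on $\dot H^{\pm1/2}$. Thus (2) gives

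$$\|P_j\nabla^{j+k}b\|_{\dot H^{-1/2}}\lesssim\epsilon\qquad(3j+k\le9).\tag{22}$$

For the component $\nabla a$, we have commuted one derivative past $P_j$ and used induction on $j$.

For $R\ge1$ let $b_R(x)=R^2b(Rx)$, and let $\chi$ be a cutoff to an annulus around the unit sphere. The case $k=0$ of (22) is scale invariant, so $\|\chi b_R\|_{H^{5/2}}\lesssim\epsilon$. The low-frequency hypothesis gives $\|\chi b_R\|_{H^{-1/2-\nu}}\lesssim\epsilon R^{-\nu}$. By interpolation,

$$\|\chi b_R\|_\infty\lesssim\|\chi b_R\|_{H^2}\lesssim\epsilon R^{-\nu/(6+2\nu)}.$$

Use Sobolev's inequality for $r\le1$, and recover $a\in L^3$ by integrating $\nabla a$ from infinity. This gives

$$\langle x\rangle^{1+\sigma}|a|+\langle x\rangle^{2+\sigma}|b|\lesssim\epsilon.\tag{23}$$

*Pointwise bounds.* By Proposition 4, $|J|\lesssim\epsilon^2w^{-3}$ everywhere, and $|J|\lesssim\epsilon^2w^{-10/3}$ for $r\ge t$. Hence $|(t^2-r^2)\Box B|\lesssim\epsilon^2$. Lemma 5 and (23) give $|B|\lesssim\epsilon w^{-1}$, where for $w\lesssim1$ we only use that $J$ is bounded.

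*Energy bounds.* Eliminate time derivatives using $\partial_t^2B=\Delta B-J$. Then $\partial ZB(0)$ is a linear combination of terms as in (22) and of terms $P_j\partial^{\le8-2j}J(0)$ with $j\le3$. By (13) and $H^1\subset L^6$, the latter are $O(\epsilon^2)$ in $L^{3/2}\subset\dot H^{-1/2}$.

Thus the data of $ZB$ are $O(\epsilon)$ in $\dot H^{1/2}\times\dot H^{-1/2}$. No additive constant arises in $ZB(0)$, because $(ZB)(0,Rx)\to0$ in distributions as $R\to\infty$, by scaling. Since $Z$ commutes with $\Box$, the energy inequality and Lemma 2 bound the left side of (21) by

$$C\epsilon+C\int_{-|t|}^{|t|}\|ZJ\|_{L^{3/2}}\,ds\lesssim\epsilon+\delta^{-1}\epsilon^2\langle t\rangle^\delta\lesssim\epsilon\langle t\rangle^\delta.$$

Finally, $\dot H^{1/2}\subset L^3$ controls the last term of $\|B\|_X$. ∎

**Proof of part (a).** Choose $\delta=C_1\epsilon/c_0$, with $\epsilon$ so small that $\delta\le\sigma/8$. Then $\mathcal T$ preserves the ball $\|A\|_X\le C_1\epsilon$. For $A,B$ in this ball, unitarity of the Dirac flow and the wave energy inequality give

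$$\|(\psi[A]-\psi[B])(t)\|_2\lesssim\Big|\int_0^t\|A-B\|_3\,\|\psi[B]\|_6\,ds\Big|,$$

$$\|(\mathcal TA-\mathcal TB)(t)\|_3\lesssim\Big|\int_0^t\|\psi[A]-\psi[B]\|_2\big(\|\psi[A]\|_6+\|\psi[B]\|_6\big)ds\Big|.$$

The $L^6$ norms are $O(\epsilon)$. So successive iterates $\mathcal T^n0$ differ by $O_T\big((CT)^{2n}/(2n)!\big)$ in $C([-T,T];L^3)$. Their limit $A$ lies in the ball by weak compactness, and $\mathcal TA=A$.

The pair $(\psi[A],A)$ solves (1). Propositions 4 and 6 give (3) and (4). The same two difference inequalities, with Gronwall's lemma, give uniqueness in the stated class. ∎

## 5. Asymptotics

We now prove part (b). Write $J=J[\psi]$, and use the estimates of Section 3 with $N\lesssim\epsilon$.

### The potential

The current contains oscillations $e^{\pm2i\tau}$, which $1+\frac14\Box$ annihilates to leading order. We therefore write

$$\Box\big(A-\tfrac14J\big)=-G,\qquad G=J+\tfrac14\Box J.$$

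By the product rule and (11),

$$G=\tfrac12\Big(J[\psi]+J[\partial_t\psi]-\sum_jJ[\partial_j\psi]\Big)+O\big(|\partial^{\le1}A||\Phi||\psi|\big).$$

Set $G_\infty=\mathbf 1_{r<t}\,t^{-3}\big(J[c_+(v)]+J[c_-(v)]\big)$. We claim that

$$|G-G_\infty|\lesssim\epsilon^2(t+r)^{-3-\sigma}\qquad(t>0).\tag{24}$$

Outside $\mathcal I$, each of $G$ and $G_\infty$ obeys this bound, by (16), (17) and (20).

In $\mathcal I$, equality of the principal symbols in (8) gives

$$J[\partial_t\psi]-\sum_jJ[\partial_j\psi]=J[\psi']+O(\tau^{-2}|\Omega\psi|^2).$$

Also $t^{3/2}e^{-i\theta}\psi'=U'+O(\epsilon/\tau)$. By (14), Lemma 3 and $\lambda\le t^{1/12}$, it follows that

$$t^3G=\tfrac12\big(J[U]+J[U']\big)+O(\epsilon^2t^{-\kappa}).$$

By (18) and the parallelogram law, this equals $J[c_+]+J[c_-]+O(\epsilon^2t^{-\kappa})$. This proves (24).

The function $-\Box^{-1}G_\infty$ is homogeneous of degree $-1$. Inside the cone, write it as $\tau^{-1}a_\infty(v)$. Lemma 5(3) gives

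$$|a_\infty|\lesssim\epsilon^2\lambda^{-1}.$$

By (23) and (16), the data of $A-\frac14J$ satisfy the hypothesis of Lemma 5(1) up to a factor $C\epsilon$. Lemma 5(1), Lemma 5(2) with $c=0$, and (24) now prove (5) for $t-r\ge1$. For $t-r\le1$, both $A$ and $\tau^{-1}a_\infty$ are $O(\epsilon/t)$, so (5) holds there too. In particular $a_\infty$ is continuous, being a locally uniform limit of $\tau A$.

### The spinor

By (5), $\tau\theta'=\varphi(v)+O(\epsilon(t-r)^{-\sigma})$. Along a ray $t-r$ is proportional to $\tau$. So there is a real function $\theta_\infty(v)$ such that, for $\tau\ge1$,

$$\theta=\varphi(v)\log\tau+\theta_\infty(v)+O\big(\epsilon(t-r)^{-\sigma}\big).$$

Define $\rho^\pm_\infty=\lambda^{-3/2}e^{i\theta_\infty}c_\pm$. By (20),

$$|\rho_\infty^\pm|\lesssim\epsilon\lambda^{-5/2+12\delta}.\tag{25}$$

In $\mathcal I$ we have $t-r\ge t/(2\lambda^2)\ge\frac12t^{5/6}$, so (18) gives (6). In the rest of the cone, $\psi$ and the leading term of (6) are both $O(\epsilon t^{-3/2-\kappa})$, by (17) and (20). This proves (6).

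Inside the cone, identity (8) gives $\Box(\tau^{-1}a_\infty)=\tau^{-3}(-1-\Delta_H)a_\infty$ in distributions. Since $G_\infty=\tau^{-3}\sum_\pm J[\rho^\pm_\infty]$ there, equation (7) follows.

### Regularity of the profiles

Let $d$ and $\nabla_H$ denote hyperbolic distance and gradient. We have $|\nabla_Hf|\lesssim|\Omega f|$. Also $\lambda=\cosh d(0,v)$, so $\lambda$ varies by a bounded factor on hyperbolic unit balls. It suffices to show that each profile $f$ satisfies

$$|f(v)|\lesssim\lambda(v)^{-1},\qquad|f(v)-f(\tilde v)|\lesssim\lambda(v)^{-1}d(v,\tilde v)^{1/2}\quad\text{if } d(v,\tilde v)\le1.\tag{26}$$

Indeed, let $|v|\le|\tilde v|$. If $|v-\tilde v|\le c(1-|v|)$ for a small constant $c$, then $d\le1$ and $d\lesssim\lambda(v)^2|v-\tilde v|$. Otherwise $\lambda(\tilde v)^{-1}\le\lambda(v)^{-1}\lesssim|v-\tilde v|^{1/2}$. In both cases (26) gives $|f(v)-f(\tilde v)|\lesssim|v-\tilde v|^{1/2}$. It also shows that $f$ vanishes on $\partial\mathbb B$.

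Interior elliptic estimates for (7) on hyperbolic unit balls give $|\nabla_Ha_\infty|\lesssim\epsilon^2\lambda^{-1}$. Hence $a_\infty$ satisfies (26), and $|\nabla_H\varphi|\lesssim\epsilon^2$.

For $\tau\ge1$ put $W=e^{-i\varphi\log\tau}\tau^{3/2}\psi$. By (4), (6), (14) and $\epsilon\log\tau\le\tau^\delta$,

$$W=\sum_\pm e^{\pm i\tau}\rho^\pm_\infty+O(\epsilon\lambda^{-3/2}\tau^{-\sigma/2}),\qquad|\nabla_HW|\lesssim\epsilon\lambda^{-1/2+\delta}\tau^\delta .$$

If $d=d(v,\tilde v)\le1$, identity (19) therefore gives

$$|\rho^\pm_\infty(v)-\rho^\pm_\infty(\tilde v)|\lesssim\epsilon\lambda^{-1/2+\delta}\big(\tau^\delta d+\tau^{-\sigma/2}\big).$$

Choose $\tau=d^{-2/\sigma}$. Since $\delta\le\sigma/8$, the right side is $O(\epsilon\lambda^{-1/2+\delta}d^{3/4})$. The geometric mean of this bound and (25), with weights $\frac23$ and $\frac13$, is

$$\epsilon\lambda^{-7/6+14\delta/3}d^{1/2}\le\epsilon\lambda^{-1}d^{1/2}.$$

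So $\rho_\infty^\pm$ satisfy (26).

### Uniqueness in (7)

Let $u$ be the difference of two solutions in the stated class, and let $s=d(0,v)$. Then $(1+\Delta_H)u=0$ and $|u|\lesssim1/\cosh s$. The positive function $h=s/\sinh s$ solves the same equation. Hence

$$\operatorname{div}_H\big(h^2\nabla_H(u/h)\big)=0,$$

and $u/h\to0$ as $s\to\infty$. The maximum principle gives $u=0$. This completes the proof of the theorem. ∎

**Remark.** Two further properties noted in [10] follow at once. Substituting (9) and (18) into the Dirac equation along a fixed ray gives the polarization $\tau^{-1}x_\mu\gamma^\mu\rho_\infty^\pm=\pm\rho_\infty^\pm$. Conservation of charge gives $\int G^0dx=\|\psi_0\|_2^2$, so letting $t\to\infty$ in (24) yields

$$\int_{\mathbb B}\lambda^3\big(|\rho^+_\infty|^2+|\rho^-_\infty|^2\big)\,dv=\|\psi_0\|_2^2 .$$

The comments after [10, Theorem 1.3] also list second-derivative bounds for the profiles. These are not part of that theorem, and we do not reprove them.
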